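\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont,topsep=3pt,itemsep=1pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\Horn}{\mathscr{H}}
\newcommand{\pres}{\mathscr{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\arity}{\mathsf{ar}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Alg}{\mathsf{Alg}}
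\DeclareMathOperator{\colim}{\mathsf{colim}}

\title{A Short Proof of the Monad-Theory Correspondence\\
for Relational Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ford, Milius, and Schr\"oder showed that enriched $\lambda$-accessible
  monads on the models of a $\lambda$-ary relational Horn theory
  correspond to $\lambda$-ary relational algebraic theories, and that
  $\kappa$-ary theories yield $\kappa$-accessible monads also when
  $\kappa<\lambda$. We give a short elementary proof of both statements
  in their original generality. We take the free algebra to consist of
  the term operations of the variety. It is then enriched by
  construction, and the inverse of the comparison functor is given by a
  formula. The proof contains one induction on terms and assumes only
  basic facts about adjunctions. It needs no reflection theorem, no
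  monadicity theorem, no free-algebra chain, no tensor product, and no
  derivation system.
\end{abstract}

\section{Introduction}

A computational effect can be described by a monad~\cite{Moggi91} or by
operations and axioms, and over sets one passes freely between the two
descriptions. When programs are compared by an order or a distance, the
axioms become inequations~\cite{AFMS} or approximate
equations~\cite{MPP16}. Ford, Milius, and Schr\"oder~\cite{FMS21}
treat these cases uniformly. Their base category~$\BC$ consists of the
models of a Horn theory in which each axiom has fewer than~$\lambda$
premisses. Their \emph{relational algebraic theories} have objects
of~$\BC$ as arities and relations between terms as axioms. Their main
result has two directions:
\begin{enumerate}
\item For $\kappa\le\lambda$, the algebras of a $\kappa$-ary theory are
  the Eilenberg-Moore algebras of an enriched $\kappa$-accessible monad
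  on~$\BC$ \cite[Thm.~4.13, Cor.~4.14]{FMS21}.
\item Every enriched $\lambda$-accessible monad on~$\BC$ arises in this
  way from an explicitly given $\lambda$-ary theory
  \cite[Thm.~5.6]{FMS21}.
\end{enumerate}
We reprove these as Corollary~\ref{C:theory-monad} and
Theorem~\ref{T:monad-theory}.

The original proof obtains free algebras indirectly. The category of
all algebras for the signature is locally presentable
\cite[Rem.~2.75]{AR94}, it has free objects by Ad\'amek's
theorem~\cite{Adamek74}, and the variety is reflective in it by
\cite[Cor.~2.48]{AR94}. Enrichment then takes a separate argument about
generated subalgebras, and monadicity takes a verification of Beck's
conditions. To see that there are enough arities for~(2), one
characterizes the presentable objects, constructs a tensor product, and
applies an accessibility criterion for right adjoints.

We instead write the free algebra down. Its elements are the families
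of morphisms $[X,A]\to A$, with~$A$ ranging over the variety, that are
given by a term. The maps that evaluate such families are jointly
injective, and all relations, Horn axioms, and axioms of the variety
are inherited along them. Enrichment is the statement that the families
consist of morphisms, so it holds by definition. An Eilenberg-Moore
algebra is a retract of a free algebra and therefore satisfies the
axioms, which gives monadicity. The arities are obtained by counting
points and edges. Complete proofs are in the appendix; no result
of~\cite{FMS21} is assumed.

The paper~\cite{FMS21} also proves a completeness theorem for a
derivation system and characterizes weakly presentable objects. The
correspondence does not depend on these results, and we do not reprove
them.

\paragraph*{Related Work}
Objects as arities go back to Kelly and Power~\cite{KP93}. The
correspondence is worked out for posets in~\cite{AFMS} and for metric
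spaces in~\cite[Sec.~9]{ADV22}. Bourke and Garner~\cite{BG19},
Rosick\'y~\cite{Rosicky21}, and Lucyshyn-Wright and Parker~\cite{LWP}
prove correspondences over more general bases, for more abstract
notions of theory. These rest on the theory of locally presentable
categories or on algebraic colimits of monads. Kawase~\cite{Kawase}
presents ordinary accessible monads on any locally presentable category
by means of infinitary partial Horn logic. For operations of finite
discrete arity that need not preserve the relations, monadicity is
proved by Mio, Sarkis, and Vignudelli~\cite{MSV}, using quotiented
terms and Beck's theorem, and by Mio and Riba~\cite{MR26}, who take
free algebras from the general theory of Horn classes.

Our ingredients are classical; the contribution is to show that they
suffice for the whole theorem, including partially defined terms,
enrichment, and the case $\kappa<\lambda$. Free algebras of term
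operations are due to Birkhoff~\cite{Birkhoff35}; for ordered algebras
see Bloom~\cite{Bloom76} and \cite[Thm.~3.7]{ADV20}. Viewing operations
as families indexed by all algebras comes from functorial
semantics~\cite{Linton69}. Lemma~\ref{L:eval} and
Corollary~\ref{C:closure} condense several closure arguments from the
appendix of~\cite{FMS21}, and Proposition~\ref{P:accessible} is the
usual lifting of colimits to algebras. In Section~\ref{S:monads} we
shorten the argument of~\cite{FMS21} by reading their axioms as the
laws of an algebra in extension form~\cite{Manes76,MW10}, or for a
relative monad~\cite{ACU15}; compare \cite[Sec.~8]{LWP}.

\section{Preliminaries}\label{S:prelim}

Throughout, $\kappa$ and~$\lambda$ are infinite regular cardinals. A
poset is \emph{$\kappa$-directed} if any fewer than~$\kappa$ elements
have an upper bound. A functor is \emph{$\kappa$-accessible} if it
preserves colimits indexed by such posets, and a monad is
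$\kappa$-accessible if its functor is. We use the following basic facts
\cite[Ch.~IV--VI]{MacLane98}, and the preservation of colimits by left
adjoints.

\paragraph*{Monads}
Let $\bbT=(T,\eta,\mu)$ be a monad on a category~$\BC$. For
$f\colon X\to TY$, put $f^*=\mu_Y\cdot Tf$. Then
\begin{equation}\label{eq:kleisli}
  f^*\cdot\eta=f,\qquad f^*\cdot g^*=(f^*\cdot g)^*,\qquad
  Th=(\eta\cdot h)^*,\qquad \mu_X=(\id_{TX})^*.
\end{equation}
Thus~$\bbT$ is determined by its object map, $\eta$, and $(-)^*$. The
category $\BC^{\bbT}$ of \emph{Eilenberg-Moore algebras} has as objects
the pairs $(A,a\colon TA\to A)$ with $a\cdot\eta=\id$ and
$a\cdot\mu=a\cdot Ta$. Its morphisms $(A,a)\to(B,b)$ are the
$h\colon A\to B$ with $h\cdot a=b\cdot Th$.

\paragraph*{Free Objects}
Let $\V\to\BC$ be a faithful functor, which we omit from the notation.
An object $FX\in\V$ is \emph{free} on $X\in\BC$ via
$\eta_X\colon X\to FX$ if for each $\BC$-morphism $e\colon X\to A$ with
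$A\in\V$ there is a unique $\V$-morphism $\bar e\colon FX\to A$ with
$\bar e\cdot\eta_X=e$. If all free objects exist, then~$F$ is a left
adjoint, and we have the \emph{free-algebra monad} $\bbT_\V$, with
$TX=FX$ and $f^*=\bar f$. The \emph{comparison functor}
\[
  K\colon\V\to\BC^{\bbT_\V},\qquad KA=(A,\ol{\id_A}),\qquad Kh=h,
\]
satisfies $KFX=(TX,\mu_X)$. We call~$\V$ \emph{monadic} if~$K$ is an
isomorphism.

\section{Categories of Relational Structures}\label{S:structures}

We recall the setting of~\cite{FMS21} and prove the few facts about it
that we need.

\begin{defn}
  Let~$\Pi$ be a set of relation symbols of finite positive arities. An
  \emph{edge} in a set~$S$ is an expression $\alpha(s_1,\dots,s_n)$
  with $\alpha\in\Pi$ of arity~$n$ and $s_k\in S$. A
  \emph{structure}~$X$ is a set~$|X|$ of points with a set of edges
  in~$|X|$. A \emph{morphism} is a map that takes edges to edges. This
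  defines the category $\Str(\Pi)$.

  A \emph{$\lambda$-ary Horn theory} is a set of implications
  $\Phi\Rightarrow\psi$, where~$\Phi$ is a set of fewer than~$\lambda$
  edges between variables, and~$\psi$ is an edge or an equation between
  variables. A structure is a \emph{model} if each implication holds in
  it under every valuation of its variables.
\end{defn}

\emph{We fix a $\lambda$-ary Horn theory~$\Horn$ and write~$\BC$ for
  the full subcategory of its models.} Examples are posets
($\lambda=\omega$) and $1$-bounded metric spaces ($\lambda=\omega_1$).
As in \cite[Assumption~3.4]{FMS21}, we suppose that some set $\Eq(x,y)$
of edges in two variables defines equality in all models. This serves
only to write equations in Section~\ref{S:monads}.

\paragraph*{Joint Embeddings}
A family of morphisms $p_i\colon S\to A_i$ is a \emph{joint embedding}
if it is jointly injective and every edge in~$|S|$ whose images hold in
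all the~$A_i$ holds in~$S$. The index~$i$ may range over a proper
class. A jointly injective family of maps from a set into structures
becomes a joint embedding for exactly one structure on that set, the
\emph{induced} one.

\begin{lem}\label{L:joint}
  Let $(p_i\colon S\to A_i)$ be a joint embedding into models.
  Then~$S$ is a model, and a map~$g$ from a structure into~$S$ is a
  morphism iff all $p_i\cdot g$ are morphisms.
\end{lem}

For a structure~$X$ and a model~$A$, the \emph{internal hom} $[X,A]$ is
the set of morphisms $X\to A$, with the structure induced by the maps
$\pi_x\colon f\mapsto f(x)$. By the lemma, it is a model, and a map~$g$
into it is a morphism iff all its \emph{components} $\pi_x\cdot g$ are.
Postcomposition makes $[X,-]$ a functor $\BC\to\BC$. A functor or
monad~$T$ on~$\BC$ is \emph{enriched} if $f\mapsto Tf$ is a morphism
$[X,Y]\to[TX,TY]$ for all $X,Y\in\BC$.

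\begin{lem}\label{L:reflection}
  The inclusion $\BC\hookrightarrow\Str(\Pi)$ has a left adjoint~$R$
  with surjective units $r\colon X\to RX$. Hence~$\BC$ is cocomplete,
  and its colimit cocones are jointly surjective.
\end{lem}

\paragraph*{Arities}
A model~$\Gamma$ is \emph{internally $\kappa$-presentable} if
$[\Gamma,-]\colon\BC\to\BC$ is $\kappa$-accessible. Joint surjectivity
of the cocone $([\Gamma,c_i])$ immediately gives:

\begin{cor}\label{C:factor}
  If~$\Gamma$ is internally $\kappa$-presentable and
  $(c_i\colon D_i\to D)$ is a $\kappa$-directed colimit in~$\BC$, then
  every morphism $\Gamma\to D$ has the form $c_i\cdot f$ for some
  morphism $f\colon\Gamma\to D_i$.
\end{cor}

The next statement is the only one whose proof uses the bound on the
number of premisses. It is not needed before Section~\ref{S:monads}.

\begin{propn}\label{P:arities}
  Every model is a $\lambda$-directed colimit in~$\BC$ of internally
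  $\lambda$-presentable models. Every internally $\lambda$-presentable
  model has fewer than~$\lambda$ points.
\end{propn}

We can therefore fix a \emph{set} $\pres_\lambda$ that represents the
internally $\lambda$-presentable models up to isomorphism.

\section{Relational Algebraic Theories}\label{S:theories}

We turn to the direction from theories to monads. The next three
definitions are those of \cite[Sec.~4]{FMS21}.

\begin{defn}
  A \emph{signature} is a set~$\Sigma$ of symbols~$\sigma$ with arities
  $\arity(\sigma)\in\BC$. A \emph{$\Sigma$-algebra} is a model~$A$ with
  morphisms $\sigma_A\colon[\arity(\sigma),A]\to A$. A
  \emph{homomorphism} is a morphism $h\colon A\to B$ such that
  $h(\sigma_A(f))=\sigma_B(h\cdot f)$ for all~$\sigma$ and~$f$. The
  resulting category is $\Alg\Sigma$.
\end{defn}

\begin{defn}
  The set $T_\Sigma(X)$ of \emph{terms} over $X\in\BC$ is generated
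  from the variables $x\in|X|$ by forming $\sigma(f)$ for arbitrary
  maps $f\colon|\arity(\sigma)|\to T_\Sigma(X)$. An \emph{assignment}
  in an algebra~$A$ is a morphism $e\colon X\to A$. It extends to a
  partial map $e^\#$ on terms by
  \[
    e^\#(x)=e(x),\qquad e^\#(\sigma(f))=\sigma_A(e^\#\cdot f),
  \]
  where the latter is defined iff $e^\#\cdot f$ is everywhere defined
  and a morphism $\arity(\sigma)\to A$.
\end{defn}

\begin{defn}
  A \emph{relational algebraic theory} $(\Sigma,\E)$ is a signature
  with a set of axioms $\Gamma\vdash\alpha(t_1,\dots,t_n)$, each made
  up of a \emph{context} $\Gamma\in\BC$ and an edge in
  $T_\Sigma(\Gamma)$. An algebra~$A$ \emph{satisfies} this axiom if for
  all assignments $e\colon\Gamma\to A$, the values $e^\#(t_k)$ are
  defined and $\alpha(e^\#(t_1),\dots,e^\#(t_n))$ holds in~$A$. The
  \emph{variety} of the theory is the full subcategory of $\Alg\Sigma$
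  of algebras satisfying all axioms. The theory and its variety are
  \emph{$\kappa$-ary} if all arities and contexts are internally
  $\kappa$-presentable.
\end{defn}

\emph{For the rest of this section, $\V$ is the variety of a theory
  $(\Sigma,\E)$.}

\paragraph*{Closure Properties}
The following lemma holds our only induction on terms.

\begin{lem}\label{L:eval}
  Let $e\colon X\to A$ be an assignment and~$t$ a term over~$X$.
  \begin{enumerate}
  \item If $h\colon A\to B$ is a homomorphism and $e^\#(t)$ is defined,
    then $(h\cdot e)^\#(t)$ is defined and equals $h(e^\#(t))$.
  \item If $(h_i\colon A\to B_i)$ is a joint embedding of homomorphisms
    and all $(h_i\cdot e)^\#(t)$ are defined, then $e^\#(t)$ is
    defined.
  \end{enumerate}
\end{lem}

\begin{cor}\label{C:closure}
  A $\Sigma$-algebra~$A$ lies in~$\V$ under either of these conditions.
  \begin{enumerate}
  \item There is a joint embedding of homomorphisms from~$A$ into
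    algebras in~$\V$.
  \item Every assignment $\Gamma\to A$, with~$\Gamma$ the context of an
    axiom, has the form $h\cdot e$ for an assignment
    $e\colon\Gamma\to B$ with $B\in\V$ and a homomorphism
    $h\colon B\to A$.
  \end{enumerate}
\end{cor}

Condition~(1) will give free algebras, and condition~(2) both
monadicity and accessibility.

\paragraph*{Free Algebras of Term Operations}
Two features of the next definition do the work. Only terms that are
defined throughout~$\V$ are admitted, which disposes of partiality.
Moreover, their values must depend on the assignment by a morphism,
which yields enrichment.

\begin{defn}\label{D:free}
  A term~$t$ over $X\in\BC$ is \emph{total} if for every $A\in\V$,
  \[
    t_A\colon[X,A]\to A,\qquad t_A(e)=e^\#(t),
  \]
  is everywhere defined and a morphism. Identify total terms $s,t$ when
  $s_A=t_A$ for all $A\in\V$. The classes~$[t]$ are the \emph{term
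    operations}, and $FX$ denotes the set of them. Every assignment
  $e\colon X\to A$ with $A\in\V$ gives a map
  \[
    \bar e\colon FX\to A,\qquad \bar e([t])=e^\#(t).
  \]
  These maps are jointly injective, and we give $FX$ the structure they
  induce.
\end{defn}

Although~$\V$ is a proper class, $FX$ is a set, being a quotient of a
subset of $T_\Sigma(X)$.

\begin{thm}\label{T:free}
  Term formation makes $FX$ a free algebra on~$X$ in~$\V$, with unit
  $\eta(x)=[x]$ and extensions~$\bar e$. The monad $\bbT_\V$ is
  enriched.
\end{thm}

\paragraph*{Monadicity and Accessibility}
A symbol~$\sigma$ of arity~$\Gamma$ names an element~$\hat\sigma$
of~$F\Gamma$. An Eilenberg-Moore algebra $(A,a)$ thus interprets~$\sigma$
by $f\mapsto a(Tf(\hat\sigma))$, and this formula inverts the
comparison functor:

\begin{thm}\label{T:monadic}
  The variety~$\V$ is monadic.
\end{thm}

So far, arities and contexts have been arbitrary models. Their
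presentability enters only now.

\begin{propn}\label{P:accessible}
  If the theory is $\kappa$-ary, then $\bbT_\V$ is $\kappa$-accessible.
\end{propn}

The last three statements together give the first direction, with no
constraint relating~$\kappa$ to~$\lambda$.

\begin{cor}\label{C:theory-monad}
  Every $\kappa$-ary variety~$\V$ has an enriched $\kappa$-accessible
  free-algebra monad, and the comparison functor
  $\V\to\BC^{\bbT_\V}$ is an isomorphism.
\end{cor}

\section{Enriched Accessible Monads}\label{S:monads}

For the converse, let $\bbT=(T,\eta,\mu)$ be an enriched
$\lambda$-accessible monad on~$\BC$. We use the theory given in
\cite[Def.~5.4]{FMS21}. A symbol~$\sigma$ of arity~$\Gamma$ also
denotes the term over~$\Gamma$ obtained by applying~$\sigma$ to the
variables, and an equation $s=t$ abbreviates the edges in $\Eq(s,t)$.

\begin{defn}\label{D:induced}
  The signature $\Sigma_\bbT$ has one symbol of arity~$\Gamma$ for each
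  $\Gamma\in\pres_\lambda$ and each point of~$T\Gamma$. The
  $\lambda$-ary variety $\V_\bbT$ is given by the following axioms, for
  all $\Gamma,\Delta\in\pres_\lambda$:
  \begin{enumerate}
  \item $\Gamma\vdash\alpha(\sigma_1,\dots,\sigma_n)$ for each edge
    $\alpha(\sigma_1,\dots,\sigma_n)$ of $T\Gamma$;
  \item $\Gamma\vdash g^*(\sigma)=\sigma(g)$ for each morphism
    $g\colon\Delta\to T\Gamma$ and each $\sigma\in|T\Delta|$;
  \item $\Gamma\vdash\eta_\Gamma(x)=x$ for each $x\in|\Gamma|$.
  \end{enumerate}
\end{defn}

We eliminate terms at once by treating all operations of one arity
together. For a $\Sigma_\bbT$-algebra~$A$ and a morphism
$f\colon\Gamma\to A$ with $\Gamma\in\pres_\lambda$, define
\[
  f^A\colon|T\Gamma|\to|A|,\qquad f^A(\sigma)=\sigma_A(f).
\]
In this notation, a morphism $h\colon A\to B$ is a homomorphism iff
\begin{equation}\label{eq:hom}
  h\cdot f^A=(h\cdot f)^B\qquad\text{for all such~$f$.}
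\end{equation}

\begin{lem}\label{L:extension}
  A $\Sigma_\bbT$-algebra~$A$ lies in $\V_\bbT$ iff for all
  $\Gamma,\Delta\in\pres_\lambda$ and all morphisms
  $f\colon\Gamma\to A$ and $g\colon\Delta\to T\Gamma$,
  \begin{equation}\label{eq:ext}
    f^A\text{ is a morphism},\qquad
    f^A\cdot g^*=(f^A\cdot g)^A,\qquad
    f^A\cdot\eta=f.
  \end{equation}
\end{lem}

These laws have the same shape as~\eqref{eq:kleisli}, which suggests
making $TX$ an algebra by $f^{TX}=f^*$.

\begin{thm}\label{T:monad-theory}
  With the operations $\sigma_{TX}(f)=f^*(\sigma)$, the model $TX$ is
  a free algebra on~$X$ in~$\V_\bbT$, and~$\bbT$ is the free-algebra
  monad of~$\V_\bbT$.
\end{thm}

\begin{cor}\label{C:bijection}
  The assignment $\V\mapsto\bbT_\V$ is a bijection from $\lambda$-ary
  varieties, up to isomorphism over~$\BC$, to enriched
  $\lambda$-accessible monads on~$\BC$, up to isomorphism.
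\end{cor}

\section{Conclusions}

The correspondence of Ford, Milius, and Schr\"oder follows from two
closure properties of varieties and Birkhoff's description of free
algebras, together with a colimit argument in each direction. The proof
also separates the hypotheses. Free algebras, enrichment, and
monadicity need only that models are closed under joint embeddings.
Accessibility needs in addition that arities and contexts are
internally presentable. The bound~$\lambda$ on the Horn theory is used
only to supply enough arities for the converse. This is why the case
$\kappa<\lambda$ requires no extra work in the first direction.

\appendix

\section{Details for Section~\ref{S:structures}}

\begin{proof}[Proof of Lemma~\ref{L:joint}]
  Let a valuation~$v$ in~$S$ satisfy the premisses of a Horn axiom.
  Each $p_i\cdot v$ then satisfies the premisses, and hence the
  conclusion. As the~$p_i$ jointly reflect edges and equations,~$v$
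  satisfies the conclusion. The claim about~$g$ holds because the~$p_i$
  preserve and jointly reflect edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:reflection}]
  Let $r\colon X\to RX$ be the quotient map that identifies two points
  if no morphism from~$X$ into a model separates them. Each such
  morphism~$e$ factors uniquely as $e'\cdot r$, and the maps~$e'$ are
  jointly injective. Give $RX$ the induced structure. By
  Lemma~\ref{L:joint}, $RX$ is a model and~$r$ is a morphism, so~$r$ is
  a reflection.

  A colimit in $\Str(\Pi)$ is the colimit of the underlying sets, with
  the images of the given edges as edges. Composing its cocone with the
  surjection~$r$ yields the colimit in~$\BC$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:arities}]
  Let $(c_i\colon D_i\to D)$ be the colimit in $\Str(\Pi)$ of a
  $\lambda$-directed diagram of models. Each point and each edge of~$D$
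  comes from some stage~$D_i$, and two points merged by~$c_i$ are
  merged at a later stage. By $\lambda$-directedness, we obtain:
  \begin{itemize}
  \item[$(*)$] Any fewer than~$\lambda$ points of~$D$ lift to a common
    stage. Given points at one stage, any fewer than~$\lambda$ edges
    and equations between their images in~$D$ hold between their images
    at some later stage.
  \end{itemize}
  A Horn axiom has fewer than~$\lambda$ variables and premisses. So a
  valuation in~$D$ satisfying the premisses lifts to one at some stage,
  where the conclusion holds, and~$c_i$ preserves the conclusion.
  Thus~$D$ is a model; that is, $\lambda$-directed colimits in~$\BC$
  are formed as in $\Str(\Pi)$.

  Call a structure~$Y$ \emph{small} if it has fewer than~$\lambda$
  points and fewer than~$\lambda$ edges. For small~$Y$, consider the
  canonical morphism $\colim\,[Y,D_i]\to[Y,D]$. By~$(*)$, it is
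  surjective: lift the images of the points of~$Y$, and then those of
  its edges. Again by~$(*)$, it is injective and reflects edges, since
  an equation or edge in $[Y,D]$ amounts to one in~$D$ for each point
  of~$Y$. Hence $[Y,-]\colon\BC\to\BC$ is $\lambda$-accessible.
  Precomposition with the surjective reflection~$r$ is an isomorphism
  $[RY,-]\cong[Y,-]$, so $RY$ is internally $\lambda$-presentable.

  In $\Str(\Pi)$, a model~$X$ is the colimit of the small
  structures~$Y$ whose points and edges are among those of~$X$, and
  these are $\lambda$-directed under inclusion since~$\lambda$ is
  regular. Applying the left adjoint~$R$ gives $X\cong\colim RY$
  in~$\BC$. If~$X$ is internally $\lambda$-presentable, then~$\id_X$
  factors through some $RY$ by Corollary~\ref{C:factor}, so~$X$ has
  fewer than~$\lambda$ points.
\end{proof}

\section{Details for Section~\ref{S:theories}}

\begin{proof}[Proof of Lemma~\ref{L:eval}]
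  We use induction on~$t$. Both claims are clear for variables, so let
  $t=\sigma(f)$. In~(1), $e^\#\cdot f$ is a morphism. By induction,
  $(h\cdot e)^\#\cdot f$ is the morphism $h\cdot e^\#\cdot f$, and so
  $(h\cdot e)^\#(t)=\sigma_B(h\cdot e^\#\cdot f)=h(e^\#(t))$. In~(2),
  $e^\#\cdot f$ is everywhere defined by induction. By~(1), its
  composite with~$h_i$ is the morphism $(h_i\cdot e)^\#\cdot f$. So
  $e^\#\cdot f$ is a morphism by Lemma~\ref{L:joint}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:closure}]
  Let $\Gamma\vdash\alpha(t_1,\dots,t_n)$ be an axiom. In case~(1),
  let $(h_i)$ be the joint embedding and $e\colon\Gamma\to A$ an
  assignment. The axiom holds under each $h_i\cdot e$. By
  Lemma~\ref{L:eval}, the $e^\#(t_k)$ are defined and each~$h_i$ maps
  them to an $\alpha$-edge, so they form an $\alpha$-edge. In case~(2),
  the axiom holds under~$e$, and hence under $h\cdot e$ by
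  Lemma~\ref{L:eval}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:free}]
  Let $e\colon X\to A$ range over all assignments with $A\in\V$. The
  maps~$\bar e$ of Definition~\ref{D:free} form a joint embedding, so
  $FX$ is a model by Lemma~\ref{L:joint}.

  \emph{Operations.} Let~$\sigma$ have arity~$\Gamma$, and let
  $f\colon\Gamma\to FX$ be a morphism. Choose total terms $f'(y)$ with
  $f(y)=[f'(y)]$. Then $e^\#\cdot f'=\bar e\cdot f$ is a morphism, so
  $e^\#(\sigma(f'))$ is defined and equals $\sigma_A(\bar e\cdot f)$.
  The map $[X,A]\to[\Gamma,A]$ given by $e\mapsto\bar e\cdot f$ is a
  morphism, since its components are the $f'(y)_A$. Hence $\sigma(f')$
  is total. Putting $\sigma_{FX}(f)=[\sigma(f')]$, we have
  \[
    \bar e\cdot\sigma_{FX}=\sigma_A\cdot[\Gamma,\bar e]
    \qquad\text{for all~$e$.}
  \]
  This equation shows that $\sigma_{FX}$ is independent of the choices,
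  that it is a morphism (Lemma~\ref{L:joint}), and that each~$\bar e$
  is a homomorphism. So $FX\in\V$ by Corollary~\ref{C:closure}(1).

  \emph{Freeness.} Variables are total, as $x_A=\pi_x$. We have
  $\bar e\cdot\eta=e$ for all~$e$, so~$\eta$ is a morphism by
  Lemma~\ref{L:joint}. For uniqueness of extensions, note that
  Lemma~\ref{L:eval}(1) gives $h\cdot\bar e=\ol{h\cdot e}$ for
  homomorphisms~$h$ in~$\V$. Since $FX\in\V$, this applies to the
  assignment~$\eta$ itself: $h\cdot\bar\eta=\ol{h\cdot\eta}$ for every
  homomorphism $h\colon FX\to A$. Taking $h=\bar e$ yields
  $\bar e\cdot\bar\eta=\bar e$ for all~$e$, whence $\bar\eta=\id$.
  Therefore every such~$h$ equals $\ol{h\cdot\eta}$.

  \emph{Enrichment.} The map $e\mapsto\bar e$ is a morphism
  $[X,A]\to[FX,A]$, since its component at~$[t]$ is~$t_A$. So
  $f\mapsto Tf=\ol{\eta\cdot f}$ is a morphism $[X,Y]\to[FX,FY]$.
\end{proof}

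\begin{proof}[Proof of Theorem~\ref{T:monadic}]
  For~$\sigma$ of arity~$\Gamma$, put
  $\hat\sigma=\sigma_{F\Gamma}(\eta_\Gamma)$. Given an Eilenberg-Moore
  algebra $(A,a)$, let $L(A,a)$ be~$A$ with the operations
  \[
    f\mapsto a(Tf(\hat\sigma))\qquad(f\colon\Gamma\to A).
  \]
  These are morphisms because~$T$ is enriched. A morphism
  $h\colon(A,a)\to(B,b)$ satisfies
  $h\cdot a\cdot Tf=b\cdot T(h\cdot f)$ and so is a homomorphism. Thus
  we have a functor $L\colon\BC^{\bbT_\V}\to\Alg\Sigma$ with $Lh=h$.

  For $A\in\V$, the homomorphism $\ol{\id_A}\cdot Tf$ extends~$f$, so
  it sends~$\hat\sigma$ to $\sigma_A(f)$. This says that $LKA=A$.

  For an Eilenberg-Moore algebra $(A,a)$, the map~$a$ is a morphism
  from $(TA,\mu_A)=KFA$ to $(A,a)$. Applying~$L$, we get a homomorphism
  $a\colon FA\to L(A,a)$. Every assignment~$e$ in~$A$ equals
  $a\cdot(\eta\cdot e)$, so $L(A,a)\in\V$ by
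  Corollary~\ref{C:closure}(2). The homomorphism~$a$ extends~$\id_A$,
  so $a=\ol{\id_A}$. This says that $KL(A,a)=(A,a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:accessible}]
  As~$F$ is a left adjoint, it suffices to show that $\V\to\BC$
  preserves $\kappa$-directed colimits. Let $(A_i)$ be a
  $\kappa$-directed diagram in~$\V$, and let $(c_i\colon A_i\to A)$ be
  its colimit in~$\BC$. For~$\sigma$ of arity~$\Gamma$, the morphisms
  $c_i\cdot\sigma_{A_i}$ form a cocone on the $[\Gamma,A_i]$. Since
  $[\Gamma,A]=\colim\,[\Gamma,A_i]$, they induce a morphism~$\sigma_A$
  with
  \[
    \sigma_A(c_i\cdot f)=c_i(\sigma_{A_i}(f)).
  \]
  So~$A$ is an algebra and the~$c_i$ are homomorphisms. By
  Corollary~\ref{C:factor}, every morphism into~$A$ from an arity or a
  context has the form $c_i\cdot f$. For contexts, this gives $A\in\V$
  by Corollary~\ref{C:closure}(2). For arities, it shows that a
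  morphism $h\colon A\to B$ into an algebra is a homomorphism whenever
  all $h\cdot c_i$ are, because then
  $h(\sigma_A(c_i\cdot f))=h(c_i(\sigma_{A_i}(f)))
  =\sigma_B(h\cdot c_i\cdot f)$. Hence $(c_i)$ is a colimit in~$\V$.
\end{proof}

\section{Details for Section~\ref{S:monads}}

\begin{proof}[Proof of Lemma~\ref{L:extension}]
  Under an assignment $f\colon\Gamma\to A$, each symbol
  $\sigma\in|T\Gamma|$, read as a term, is defined and has the value
  $f^A(\sigma)$. So the axioms~(1) say that all $f^A$ are morphisms.
  Given this, $f^\#\cdot g=f^A\cdot g$ is a morphism, so the term
  $\sigma(g)$ in~(2) is defined and has the value
  $(f^A\cdot g)^A(\sigma)$. The axioms~(2) and~(3) are therefore the
  two equations in~\eqref{eq:ext}, evaluated at~$\sigma$ and at~$x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:monad-theory}]
  The operations $f\mapsto f^*(\sigma)=\mu_X(Tf(\sigma))$ are morphisms
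  because~$T$ is enriched. As $f^{TX}=f^*$, the laws~\eqref{eq:kleisli}
  give both~\eqref{eq:ext} for~$TX$ and~\eqref{eq:hom} for every
  $k^*\colon TX\to TY$. So $TX\in\V_\bbT$, and~$k^*$ is a homomorphism
  extending~$k$. Once $TX$ is shown to be free via~$\eta_X$, the
  free-algebra monad has the same object map, unit, and operator
  $(-)^*$ as~$\bbT$, and hence equals~$\bbT$.

  Let $A\in\V_\bbT$ and $e\colon X\to A$. By
  Proposition~\ref{P:arities}, there is a $\lambda$-directed colimit
  $(u_i\colon\Gamma_i\to X)$ with $\Gamma_i\in\pres_\lambda$, and
  $(Tu_i)$ is a colimit since~$T$ is $\lambda$-accessible. Put
  $e_i=e\cdot u_i$. The morphisms $e_i^A\colon T\Gamma_i\to A$ form a
  cocone: for a connecting morphism $d\colon\Gamma_i\to\Gamma_j$,
  \eqref{eq:ext} gives
  \[
    e_j^A\cdot Td=e_j^A\cdot(\eta\cdot d)^*
    =(e_j^A\cdot\eta\cdot d)^A=e_i^A.
  \]
  Let $\bar e\colon TX\to A$ be the unique morphism with
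  $\bar e\cdot Tu_i=e_i^A$ for all~$i$.

  It extends~$e$, since
  $\bar e\cdot\eta\cdot u_i=\bar e\cdot Tu_i\cdot\eta
  =e_i^A\cdot\eta=e\cdot u_i$ for all~$i$.

  It is a homomorphism. Indeed, by Corollary~\ref{C:factor}, each
  $f\colon\Delta\to TX$ with $\Delta\in\pres_\lambda$ has the form
  $Tu_i\cdot g$. Then $f^*=Tu_i\cdot g^*$ by~\eqref{eq:kleisli}, and
  so, by~\eqref{eq:ext},
  \[
    \bar e\cdot f^*=e_i^A\cdot g^*=(e_i^A\cdot g)^A=(\bar e\cdot f)^A.
  \]

  Finally, let $h\colon TX\to A$ be any homomorphism extending~$e$.
  By~\eqref{eq:hom},
  $h\cdot Tu_i=h\cdot(\eta\cdot u_i)^*=(h\cdot\eta\cdot u_i)^A=e_i^A$
  for all~$i$, so $h=\bar e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:bijection}]
  The assignment is well defined by Corollary~\ref{C:theory-monad} and
  uniqueness of left adjoints. Isomorphic monads have Eilenberg-Moore
  categories that are isomorphic over~$\BC$, so it is injective by
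  Theorem~\ref{T:monadic}. It is surjective by
  Theorem~\ref{T:monad-theory}.
\end{proof}

\end{document}
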